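# Absence of polygonal droplet crystals and angular rotons in dipolar Bose-Einstein condensates beyond the magic angle

Claude

*Autonomous unpublished manuscript*

**Abstract.** We ask which in-plane density patterns a trapped dipolar condensate can support when a fast rotating magnetic field is tilted beyond the magic angle. Simulations have found no droplet lattices at two such angles. We treat the three-dimensional extended Gross-Pitaevskii equation analytically and without an ansatz, for every such tilt, atom number, scattering length and axisymmetric trap. Any state with $k$-fold rotational symmetry lies above the ground state by at least the fraction $1-1/k^2$ of its azimuthal gradient energy. A stationary crystal with $k\ge2$ mirror planes is not even metastable, since it has at least $2k-2$ exponentially growing modes. The ground state is either axisymmetric or lopsided with a single mirror plane, and the second case requires negative compressibility. In harmonic traps there is no angular roton: an axisymmetric state that is stable against axisymmetric perturbations is stable against all perturbations. Lopsided ground states occur in ring traps. Whether they occur in harmonic traps remains open.

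## I. Introduction

In gases of strongly magnetic atoms, quantum fluctuations arrest the collapse driven by the dipole-dipole interaction (DDI) and stabilize droplets and supersolids [1]. These phases are described by the extended Gross-Pitaevskii equation (eGPE), which contains the Lee-Huang-Yang (LHY) correction [2]. In flattened traps the condensate can break rotational symmetry and form polygonal droplet crystals [3,4]. Soft modes with nonzero angular momentum, known as angular rotons, signal this tendency [5].

The strength and sign of the DDI can be changed by rotating the polarizing field rapidly at an angle $\phi$ to the trap axis [6–8]. Beyond the magic angle $\phi_m\approx54.7^\circ$ the averaged interaction is antidipolar. Halder *et al.* [9] computed the resulting phase diagram of $^{164}$Dy. They found supersolids and square, pentagonal and hexagonal crystals for $\phi<\phi_m$, but only a superfluid and a single droplet at $\phi=60^\circ$ and $90^\circ$. Later simulations showed that antidipolar condensates can form stacks of disks along the rotation axis [10], and mapped out their self-bound droplets [11]. Antidipolar crystals with one particle per site have also been predicted [12], but they lie outside the eGPE.

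The usual explanation for the missing lattices is that antidipoles attract side by side. This does not settle the three-dimensional problem. Atoms at different heights repel when their lateral distance is small, so the layers of a stack might stagger or break up, and rearrangement inequalities do not apply. Nor can simulations at selected parameters exclude metastable crystals.

The closest rigorous results concern untrapped systems. Lopes and Mariş [13] extended the reflection method of Lopes [14] to translation-invariant functionals with the antidipolar kernel and obtained axial symmetry of the minimizers. Luo and Stylianou [15] used their identity for the untrapped eGPE. That argument needs the freedom to move the reflection plane, which a radial trap removes. The general theorem of Mariş [16] for constrained problems with a fixed center does not give radial symmetry when only two directions can be rotated.

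Here we turn the observation of Ref. [9] on polygonal crystals into a theorem for all parameters, and we extend it in three ways. We bound the energy cost of a pattern from below, count its unstable modes, and exclude angular rotons in harmonic traps.

Several ingredients are borrowed. The mirror-plane argument is that of Lopes [14]. Our wedge inequality resembles the chessboard estimates of statistical mechanics [17]. Cutting a symmetry-generated zero mode into pieces is a known way to find unstable directions of local equations [18,19]. For contact interactions, the angular stability of symmetric condensates was discussed in Ref. [20].

Section II puts the antidipolar energy in a local form. Section III treats the ground states, and Sec. IV the stability of crystals and the excitation spectrum. We conclude in Sec. V. Appendix A collects the analytic facts that we use, and Appendix B constructs a lopsided ground state.

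## II. Beyond mean-field description of the antidipolar condensate

### A. Time-averaged interaction

We set $\hbar$ and the atomic mass to one and use cylindrical coordinates $(\rho,\theta,z)$ about the rotation axis. The time-averaged DDI [6] has the Fourier transform

$$
\tilde U_{dd}(\mathbf q)=\frac c3-c\,\frac{q_z^2}{q^2},\qquad c=6\pi a_{dd}\,(1-3\cos^2\phi),\tag{1}
$$

where $a_{dd}$ is the dipolar length. Throughout, $\phi_m<\phi\le90^\circ$, so that $c>0$. With $n=|\psi|^2$, the eGPE energy is

$$
E[\psi]=\int d^3r\Big[\tfrac12|\nabla\psi|^2+Vn+F(n)-\tfrac c2\,nPn\Big].\tag{2}
$$

Here $P$ multiplies by $q_z^2/q^2$ in Fourier space, and

$$
F(n)=\tfrac12\big(g+\tfrac c3\big)n^2+\tfrac25\gamma n^{5/2},\qquad g=4\pi a_s .
$$

We allow any scattering length $a_s$ and any $\gamma>0$. It therefore does not matter whether the LHY coefficient is evaluated with the bare dipolar length [9] or the averaged one [10].

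A *trap* is a continuous potential $V(\rho,z)\ge0$ that tends to infinity and grows at most polynomially. A *harmonic* trap is $V=\frac12(\omega_\perp^2\rho^2+\omega_z^2z^2)$. The infimum of $E$ at atom number $N$ is denoted by $E_0(N)$. In a trap it is attained, and every ground state is positive up to a constant phase (Appendix A).

### B. Local form of the energy

The DDI can be expressed through a magnetostatic potential [21]. Let $u_n$ be the decaying solution of $\nabla^2u_n=\partial_zn$, so that $\partial_zu_n=Pn$. For any real field $u$ with square-integrable gradient, define

$$
J[\psi,u]=\int d^3r\Big[\tfrac12|\nabla\psi|^2+Vn+F(n)+\tfrac c2|\nabla u|^2-c\,n\,\partial_zu\Big].\tag{3}
$$

Since $\int n\,\partial_zu=\int\nabla u_n\cdot\nabla u$, completing the square gives

$$
J[\psi,u]=E[\psi]+\frac c2\int d^3r\,|\nabla(u-u_n)|^2 .\tag{4}
$$

Two properties of $J$ drive what follows. First, $J$ is local, and derivatives in the $x$-$y$ plane enter it only through their squares. Second, for $c>0$ every trial field $u$ gives an *upper* bound on $E$. The second property is lost for $\phi<\phi_m$.

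### C. Bogoliubov modes

By a stationary state we mean a finite-energy solution $\psi>0$ of $L_-\psi=0$, where

$$
L_-=-\tfrac12\nabla^2+V+F'(n)-cPn-\mu .\tag{5}
$$

A perturbation $e^{-i\mu t}(\psi+f+ih)$ with real $f,h$ obeys $\dot f=L_-h$ and $\dot h=-L_+f$, with

$$
L_+f=L_-f+2nF''(n)f-2c\,\psi P(\psi f).\tag{6}
$$

The mode frequencies solve $L_-L_+f=\Omega^2f$. They are the min-max values of

$$
\frac{\langle f,L_+f\rangle}{\langle f,L_-^{-1}f\rangle},\qquad f\perp\psi .\tag{7}
$$

A mode with $\Omega^2<0$ grows exponentially. The number of such modes equals the largest dimension of a subspace orthogonal to $\psi$ on which $L_+$ is negative (Appendix A).

The operator $L_+$ also has a local form. With $U=V+F'(n)+2nF''(n)-cPn-\mu$,

$$
\begin{aligned}
Q[f,v]&\equiv\int d^3r\Big[\tfrac12|\nabla f|^2+Uf^2+\tfrac c2|\nabla v|^2-2c\,\psi f\,\partial_zv\Big]\\
&=\langle f,L_+f\rangle+\frac c2\int d^3r\,|\nabla(v-u_{2\psi f})|^2 .
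\end{aligned}\tag{8}
$$

## III. Ground states beyond the magic angle

### A. Wedge inequality

Let $\psi$ be any finite-energy state with $N$ atoms. Cut space into wedges $S_j=\{\theta_j<\theta<\theta_j+\alpha_j\}$, with $0<\alpha_j\le\pi$ and $\sum_j\alpha_j=2\pi$. Let $N_j$ be the number of atoms in $S_j$. The azimuthal gradient energy of the wedge is

$$
T_j=\frac12\int_{S_j}d^3r\,\frac{|\partial_\theta\psi|^2+c\,(\partial_\theta u_n)^2}{\rho^2},\tag{9}
$$

and we write $T=\sum_jT_j$. Note that $T=0$ only for axisymmetric states.

**Result 1.** *For every axisymmetric potential $V\ge0$,*

$$
E[\psi]\ \ge\ \sum_j\frac{\alpha_j}{2\pi}\,E_0\!\Big(\frac{2\pi N_j}{\alpha_j}\Big)+\sum_j\Big(1-\frac{\alpha_j^2}{\pi^2}\Big)T_j .\tag{10}
$$

To prove this, we open each wedge into a half-space and reflect it:

$$
(\psi_j,u_j)(\rho,\theta,z)=(\psi,u_n)\Big(\rho,\ \theta_j+\frac{\alpha_j}{\pi}|\theta|,\ z\Big),\qquad|\theta|\le\pi .\tag{11}
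$$

The map from each half-space onto $S_j$ is bi-Lipschitz, and the two halves agree on the plane $y=0$. The pair $(\psi_j,u_j)$ is therefore admissible in $J$.

The construction multiplies volumes by $2\pi/\alpha_j$ and azimuthal derivatives by $\pm\alpha_j/\pi$. It leaves $\rho$, $z$ and the derivatives with respect to them unchanged. Hence $\psi_j$ contains $2\pi N_j/\alpha_j$ atoms, and

$$
J[\psi_j,u_j]=\frac{2\pi}{\alpha_j}\Big[J_j-\Big(1-\frac{\alpha_j^2}{\pi^2}\Big)T_j\Big],\tag{12}
$$

where $J_j$ is the contribution of $S_j$ to $J[\psi,u_n]$.

In general $u_j$ is not the true potential of $|\psi_j|^2$. By Eq. (4), however, the left side of Eq. (12) is still at least $E_0(2\pi N_j/\alpha_j)$. Multiplying by $\alpha_j/2\pi$ and using $\sum_jJ_j=E[\psi]$ gives Eq. (10).

### B. Energy cost of a droplet crystal

We call a wedge *balanced* if it holds its share of the atoms, $N_j=N\alpha_j/2\pi$. If space can be cut into balanced wedges of opening at most $\alpha$, Eq. (10) becomes

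$$
E[\psi]-E_0(N)\ \ge\ \Big(1-\frac{\alpha^2}{\pi^2}\Big)T .\tag{13}
$$

No symmetry has been assumed, so this also applies to irregular droplet arrangements.

Now suppose that the density is invariant under rotation by $2\pi/k$. The number of atoms in $\beta<\theta<\beta+\pi/k$, minus $N/2k$, is continuous in $\beta$ and changes sign under $\beta\to\beta+\pi/k$. It therefore vanishes for some $\beta$. The $2k$ consecutive wedges starting there are all balanced, so

$$
E[\psi]-E_0(N)\ \ge\ \Big(1-\frac1{k^2}\Big)T\ \ge\ \frac{k^2-1}{2}\int d^3r\,\frac{\big(\sqrt n-\overline{\sqrt n}\,\big)^2}{\rho^2}.\tag{14}
$$

The bar denotes the average over $\theta$, and the last step is Wirtinger's inequality for functions of period $2\pi/k$.

The final bound does not involve the tilt, the scattering length, the LHY coefficient or the trap. Thus no density pattern with $k\ge2$ is ever a ground state, whether its droplets are isolated or linked by a superfluid.

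### C. Classification of the ground states

**Result 2.** *A ground state in a trap is either axisymmetric or has all of the following properties.*

*(i) It has exactly one mirror plane through the axis, say $y=0$, and no rotational symmetry about the axis.*

*(ii) No wedge $0<\theta<\beta$ with $0<\beta<\pi$ is balanced.*

*(iii) $E_0(N+\delta)+E_0(N-\delta)<2E_0(N)$ for all sufficiently small $\delta\neq0$.*

*(iv) If the trap is harmonic, then $\langle\rho^4\rangle\ge l_{\rm osc}^4/12$, where $l_{\rm osc}=\omega_\perp^{-1/2}$ and $\langle\cdot\rangle$ is the average over $n/N$.*

We call such a state *lopsided*, because by (ii) it has one heavy and one light side.

Let $\psi$ be a ground state that is not axisymmetric. Take a plane through the axis with $(N\pm\delta)/2$ atoms on its two sides. Equation (10) with $\alpha_1=\alpha_2=\pi$ gives

$$
E_0(N+\delta)+E_0(N-\delta)\le2E_0(N).\tag{15}
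$$

If equality holds, the reflected pair $(\psi_1,u_1)$ minimizes $J$ at its own atom number and so solves the stationary equations. Choosing $\theta_1=0$, it coincides with $(\psi,u_n)$ on a half-space, and it therefore has the same $\mu$. By unique continuation (Appendix A) the two pairs coincide everywhere. Equality in Eq. (15) thus forces the plane to be a mirror plane.

*Property (i).* Turning a plane by $\pi$ reverses the sign of $\delta$, so some plane has $\delta=0$. Equality then holds in Eq. (15), and that plane is a mirror plane. A second mirror plane would generate a rotational symmetry. The rotations that preserve $\psi$ form a closed group, so any such symmetry implies invariance under a rotation by $2\pi/k$ with $k\ge2$. Equation (14) would then give $T=0$, a contradiction.

*Property (ii).* If $0<\theta<\beta$ were balanced, so would be $\beta<\theta<\pi$ and the mirror images of both. All four openings are smaller than $\pi$, so Eq. (13) would give $T=0$.

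*Property (iii).* Every plane other than the mirror plane gives strict inequality in Eq. (15), and hence has $\delta\ne0$. As the plane turns away from the mirror position, $|\delta|$ passes through all small positive values.

*Property (iv).* Translations change only the trap energy, so $\langle x\rangle=0$. Let $x=a$ be the plane that bisects the atoms. Together with $y=0$ it defines four balanced quadrants, and $a\neq0$ by (ii).

Let $(s,\vartheta)$ be polar coordinates about the line $x=a$, $y=0$, and let $T_a$ be the azimuthal energy about this line. Centering the trap on the line leaves $E_0$ unchanged and raises $E[\psi]$ by $\frac12\omega_\perp^2Na^2$. Equation (13) then gives

$$
\tfrac34T_a\le\tfrac12\omega_\perp^2Na^2 .
$$

On the other hand, integration by parts in $\vartheta$ and the Cauchy-Schwarz inequality give

$$
Na=-\int d^3r\,n\,s\cos\vartheta=2\int d^3r\,y\,\psi\,\partial_\vartheta\psi,\qquad N a^2\le8\,\langle s^2y^2\rangle\,T_a .\tag{16}
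$$

Hence $\omega_\perp^2\langle s^2y^2\rangle\ge3/16$. Because $a$ is a median, $|a|\le\langle|x-a|\rangle\le\langle|x|\rangle\le\langle x^2\rangle^{1/2}$. Using $s\le\rho+|a|$, we find

$$
\langle s^2y^2\rangle^{1/2}\le\langle\rho^2y^2\rangle^{1/2}+\langle x^2\rangle^{1/2}\langle y^2\rangle^{1/2}\le\tfrac32\langle\rho^4\rangle^{1/2},
$$

and (iv) follows.

Result 2 gives simple sufficient conditions for exact axisymmetry. By (iii), the ground state is axisymmetric whenever $\mu=dE_0/dN$ is nondecreasing near $N$. The same is true of every minimizer of $E-\mu N$ at fixed chemical potential. By (iv), a harmonically trapped droplet with $\langle\rho^4\rangle^{1/4}<0.53\,l_{\rm osc}$ is axisymmetric whatever its compressibility.

The lopsided alternative cannot be dropped for general traps, as Appendix B shows.

## IV. Stability and collective excitations

### A. Dynamical instability of polygonal crystals

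A crystal that is not the ground state could still be long-lived, and might be reached by tilting the field through $\phi_m$. For crystals with the symmetry of a regular polygon, linear stability is impossible.

**Result 3.** *Let $\psi$ be a non-axisymmetric stationary state in a trap, with exactly $k\ge2$ mirror planes through the axis. Then $\psi$ has at least $2k-2$ independent exponentially growing modes. In particular, it is not a local minimum of the energy at fixed $N$.*

Rotational invariance provides the zero mode

$$
W=(w,v)=(\partial_\theta\psi,\ \partial_\theta u_n),\qquad L_+w=0,\qquad v=u_{2\psi w}.
$$

By Eq. (8), the bilinear form of $Q$ vanishes whenever one of its arguments is $W$.

The mirror planes cut space into $2k$ congruent wedges. Since $W$ is odd under each reflection, it vanishes on their boundaries. Its restrictions $W_j=(w_j,v_j)$ to the wedges, extended by zero, are therefore admissible in $Q$. Each $w_j$ is nonzero, because the reflections permute the wedges and $w\not\equiv0$.

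Since $Q$ is local, $Q(W_i,W_j)=0$ for $i\neq j$, and $Q(W_j,W_j)=Q(W,W_j)=0$. For any $f=\sum_jb_jw_j$, Eq. (8) then yields

$$
\langle f,L_+f\rangle=-\frac c2\int d^3r\,\Big|\nabla\Big(\sum_jb_jv_j-u_{2\psi f}\Big)\Big|^2\le0 .\tag{17}
$$

Physically, rotating the wedges against one another costs no energy at second order, and the subsequent relaxation of the dipolar field can only lower the energy.

Let $X$ be the $2k$-dimensional span of the $w_j$. We claim that its only zero modes are the multiples of $w$. If $L_+f=0$, the integral in Eq. (17) vanishes, so $\sum_jb_jW_j$ solves the linearized equations. The solution $\sum_jb_jW_j-b_1W$ vanishes in the first wedge. By unique continuation it vanishes everywhere, and all $b_j$ are equal.

Now suppose that $L_+$ had fewer than $2k-1$ negative eigenvalues. The elements of $X$ orthogonal to their eigenfunctions would form a space of dimension at least two. On this space $\langle f,L_+f\rangle\ge0$, so by Eq. (17) all its elements would be zero modes. This contradicts the claim.

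Hence $L_+$ has at least $2k-1$ negative directions. The condition $f\perp\psi$ removes at most one of them, which proves Result 3.

Stationary square, pentagonal and hexagonal crystals, like those found in Ref. [9] for $\phi<\phi_m$, would thus have at least 6, 8 and 10 growing modes beyond the magic angle.

### B. Absence of angular rotons

We next consider an axisymmetric stationary state in a harmonic trap. It may be a superfluid, a droplet or a stack. Its modes have the form $f(\rho,z)\cos m\theta$ or $f(\rho,z)\sin m\theta$. Let $\Omega_m^2$ be the minimum of the quotient (7) in sector $m$.

**Result 4.** *If $\Omega_0^2\ge0$, then every $m=1$ mode other than the center-of-mass mode has $\Omega^2>\Omega_0^2$. Moreover, $\Omega_1^2>0$ and*

$$
\min(\omega_\perp,\Omega_0)\le\Omega_1<\Omega_2<\Omega_3<\cdots .\tag{18}
$$

In this subsection, functions depend on $(\rho,z)$ and integrals are taken with the measure $\rho\,d\rho\,dz$. In sector $m$ we have $L_-^{(m)}=L_-^{(0)}+m^2/2\rho^2$ and

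$$
\langle f,L_+^{(m)}f\rangle=\min_vQ_m[f,v],\qquad Q_m=Q_0+\frac{m^2}2\int\frac{f^2+cv^2}{\rho^2}.\tag{19}
$$

The difficulty lies in the step from $m=0$ to $m=1$. Stability in the $m=0$ sector is known only for perturbations that conserve the atom number, and the radial profile of an $m=1$ mode need not do so. We will multiply that profile by $\rho$, which turns conservation of the center of mass into conservation of the atom number.

The stationary equation implies

$$
L_-(x\psi)=-\partial_x\psi,\qquad L_+\partial_x\psi=-\omega_\perp^2x\psi .
$$

This is the Kohn mode [22], with frequency $\omega_\perp$. The remaining $m=1$ modes can be chosen orthogonal to it in the scalar product $\langle\cdot,L_-^{-1}\cdot\rangle$. Each of them satisfies

$$
L_+^{(1)}f=\Omega^2h,\qquad L_-^{(1)}h=f,\qquad\langle\rho f,\psi\rangle=0 .\tag{20}
$$

By the last condition, $\rho f$ is an admissible $m=0$ trial function in Eq. (7).

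For any function $p$ we have the pointwise identity

$$
|\nabla(\rho p)|^2=\nabla p\cdot\nabla(\rho^2p)+p^2 .\tag{21}
$$

Its last term is exactly the $m=1$ centrifugal term evaluated between $p$ and $\rho^2p$. Applied to $h$, it gives

$$
B\equiv\langle\rho f,\rho h\rangle=\langle\rho^2h,L_-^{(1)}h\rangle=\langle\rho h,L_-^{(0)}\rho h\rangle\ge0 .\tag{22}
$$

Let $v$ minimize $Q_1[f,\cdot]$, so that $(\nabla^2-\rho^{-2})v=2\partial_z(\psi f)$. Applying Eq. (21) to $f$ and $v$ shows that $Q_0[\rho f,\rho v]$ equals the bilinear form $Q_1$ between $(f,v)$ and $(\rho^2f,\rho^2v)$. The terms containing $\rho^2v$ cancel by the equation for $v$. Therefore

$$
\langle\rho f,L_+^{(0)}\rho f\rangle\le Q_0[\rho f,\rho v]=\langle\rho^2f,L_+^{(1)}f\rangle=\Omega^2B .\tag{23}
$$

This inequality is strict. Indeed,

$$
\nabla^2(\rho v)=2\partial_z(\psi\rho f)+\frac2\rho\,\partial_\rho(\rho v),
$$

so $\rho v$ can minimize $Q_0[\rho f,\cdot]$ only if $\partial_\rho(\rho v)=0$. Since $\rho v$ decays at infinity, this would give $v=0$, then $\partial_z(\psi f)=0$, and finally $f=0$.

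Set $A=\langle\rho f,(L_-^{(0)})^{-1}\rho f\rangle$. The Cauchy-Schwarz inequality and Eq. (22) give $B^2\le AB$. The definition of $\Omega_0$ and the strict form of Eq. (23) give

$$
0\le\Omega_0^2A<\Omega^2B .
$$

Thus $B>0$ and $A\ge B$, so $\Omega^2>\Omega_0^2$. Together with the Kohn mode, this proves $\Omega_1^2>0$ and the first inequality in Eq. (18).

Finally, let $m\ge1$ and assume $\Omega_m^2>0$. The lowest mode of sector $m+1$ is an admissible trial function in sector $m$. By Eq. (19), passing to sector $m$ strictly lowers the numerator of Eq. (7), which remains positive. The denominator does not decrease, because $L_-^{(m+1)}\ge L_-^{(m)}>0$. Hence $\Omega_{m+1}^2>\Omega_m^2$, and induction completes the proof.

The lowest frequency therefore has no roton minimum as a function of $m\ge1$, in contrast to the ordinary dipolar gas [5]. A stable axisymmetric state can lose stability only through an axisymmetric mode, so it cannot become lopsided through a softening mode. In practice, any energy minimum found in a two-dimensional $(\rho,z)$ calculation is automatically stable against all symmetry-breaking perturbations.

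### C. Droplet arrays in the quasi-1D regime

Consider a waveguide $V(x,z)$ that confines in $x$ and $z$, with periodic boundary conditions of period $L$ along $y$. Set $\theta=2\pi y/L$, replace wedges by slabs, and replace $\rho^{-1}\partial_\theta$ by $\partial_y$.

The coordinate $y$ enters $J$ only through squares of derivatives, just as $\theta$ did. The proofs of Result 1, Result 2(i)–(iii) and Result 3 therefore apply unchanged. "Axisymmetric" now means independent of $y$, and a mirror plane is a pair of planes $y=y_0$ and $y=y_0+L/2$.

An array of $k\ge2$ equal droplets along $y$ thus lies at least $(1-1/k^2)T$ above the ground state. If it is stationary and mirror symmetric, it has at least $2k-2$ growing modes.

## V. Conclusions & future perspectives

We have shown that the absence of polygonal crystals beyond the magic angle is an exact property of the time-averaged eGPE in every axisymmetric trap. Such crystals cost at least the energy given by Eq. (14), and those with mirror symmetry are dynamically unstable. In harmonic traps, axisymmetric stability implies full stability, and the lowest excitation frequency increases with angular momentum for $m\ge1$. Modulation along the rotation axis is not restricted, in agreement with the stacks of Ref. [10].

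The arguments rest on the sign of the DDI and on the locality of $F$. They apply equally to the eGPE for microwave-dressed molecules with a cylindrically symmetric antidipolar interaction [11]. They do not cover correlated crystals with one particle per site [12], or heating at a finite field rotation frequency [8].

Several questions remain. We have not excluded lopsided ground states in harmonic traps, although Results 2 and 4 show that they would require negative compressibility and could not arise from a soft mode. Our results also leave open whether concentric rings can occur, and they do not treat fully anisotropic harmonic traps. Finally, it would be useful to compute the growth rates of the unstable modes, which govern how a crystal decays when the field is tilted through $\phi_m$.

## Appendix A: Analytic ingredients

*Existence and regularity.* We have $0\le P\le1$ and $F(n)-\frac c2n^2\ge-\lambda n$ for some $\lambda>0$. The kinetic and trap energies are thus bounded along minimizing sequences. In a trap such sequences are precompact in $L^p$ for $2\le p<6$, so a minimizer exists.

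A finite-energy solution satisfies a Schrödinger equation with potential $V+F'(n)-cPn$, whose last two terms belong to $L^2+L^3$. Such eigenfunctions are bounded and decay exponentially [23]. Elliptic regularity then gives $\psi\in W^{2,p}$ for all $2\le p<\infty$, also with exponential weights. Consequently $\nabla\psi$ and $\nabla u_n$ are bounded and continuous, and $\partial_\theta\psi$ and $\partial_x\psi$ have finite kinetic and trap energy.

The modulus of a minimizer is again a minimizer. Being a nonnegative eigenfunction of $L_-$, it is its strictly positive, nondegenerate ground state. Every minimizer is therefore positive up to a constant phase.

*Mode counting.* For a stationary state, $L_-$ has discrete spectrum and is strictly positive on $\psi^\perp$. The difference $L_+-L_-$ is bounded. On $\psi^\perp$,

$$
\|f\|^4\le\langle f,L_-f\rangle\,\langle f,L_-^{-1}f\rangle .
$$

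It follows that the numerator of Eq. (7) is a closed form, bounded below and with discrete spectrum, in the Hilbert space whose squared norm is the denominator. The min-max principle then gives the count stated in Sec. II C. If $\Omega^2=-\Gamma^2$ with $\Gamma>0$, then $e^{\Gamma t}(f,-L_+f/\Gamma)$ solves the linearized dynamics.

*Decay of the modes.* The functions $f$ and $h$ in Eq. (20) solve a Schrödinger system with a confining potential. Its nonlocal term carries a factor $\psi$ and so decays exponentially. Agmon's estimate [23] then gives exponential decay of $f$ and $h$.

The function $\psi f\cos\theta$ has zero integral, so the multipole expansion gives $v=O(r^{-3})$ and $\nabla v=O(r^{-4})$. Both $\rho v$ and $\rho^2v$ therefore have square-integrable gradients, as required in Eq. (23).

*Unique continuation.* We use the following theorem [24]. Let $Y\in H^2_{\rm loc}$ be a vector-valued function on a connected open set, with

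$$
|\nabla^2Y|\le C\,(|Y|+|\nabla Y|)
$$

and $C$ locally bounded. If $Y$ vanishes on a nonempty open subset, then $Y\equiv0$.

The stationary equations are

$$
\tfrac12\nabla^2\psi=\big[V+F'(\psi^2)-c\,\partial_zu-\mu\big]\psi,\qquad\nabla^2u=2\psi\,\partial_z\psi ,
$$

and their linearization is

$$
\tfrac12\nabla^2f=Uf-c\,\psi\,\partial_zv,\qquad\nabla^2v=2\,\partial_z(\psi f).
$$

By the regularity above, the theorem applies to the difference of two stationary solutions with equal $\mu$, and to any solution of the linearized system.

## Appendix B: A lopsided ground state in a ring trap

Assume $(a_{dd}/a_s)(1-3\cos^2\phi)>1$ with $a_s>0$. Then

$$
\varepsilon(n)\equiv F(n)-\tfrac c2n^2=-bn^2+\tfrac25\gamma n^{5/2},\qquad b=\tfrac c3-\tfrac g2>0,
$$

and $\varepsilon(n)\ge-\min(bn^2,\lambda n)$.

Choose a smooth, compactly supported function $\chi$ of amplitude small enough that $\int\varepsilon(\chi^2)<0$. Put $\psi_*=\chi(x/\Lambda^2,y/\Lambda^2,z/\Lambda)$. As $\Lambda\to\infty$, the kinetic energy per atom vanishes and $\int nPn/\int n^2\to1$. For large $\Lambda$, the state $\psi_*$ therefore has a negative energy $-2e$ in free space. Let $N$ be its atom number.

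Now take $V=\frac12\omega^2[(\rho-R)^2+z^2]$ and center $\psi_*$ on a point of the ring. For small $\omega$ its trap energy is below $e$, uniformly in $R$. Hence $E_0(N)\le-e$.

For an axisymmetric state, integration along $\rho$ and along $z$ gives

$$
n\le\frac2\rho\int|\psi\,\partial_\rho\psi|\,\rho'd\rho',\qquad n\le2\int|\psi\,\partial_z\psi|\,dz' .
$$

Multiplying these bounds and using the Cauchy-Schwarz inequality, we obtain

$$
\int_{\rho>R/2}d^3r\,n^2\le\frac{2N}{\pi R}\int d^3r\,|\nabla\psi|^2 .
$$

For $R\ge4bN/\pi$, the kinetic energy thus compensates the attraction in the region $\rho>R/2$. For $\omega^2R^2\ge8\lambda$, the trap energy compensates it in $\rho<R/2$.

For large $R$, every axisymmetric state then has $E\ge0>E_0(N)$. By Result 2, the ground state is lopsided.
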